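\documentclass[aps,pra,onecolumn,amsfonts,amssymb,amsmath]{revtex4-2}

\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cl}[1]{\mathbf{#1}}

\begin{document}

\title{Equivalence between quantum games with any number of rounds\\
and three-message quantum games}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kobayashi showed that every finite quantum sequential game is equivalent to
a finite quantum simultaneous game. His construction forbids the players
almost all quantum operations, and it multiplies the payoffs by a factor
exponential in the number of moves. We solve the equivalence problem for
players who may use every quantum operation and keep a private quantum
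memory. Three theorems are proved.
(1) Every such game, with any number of players and rounds, is exactly
equivalent to a game in which each player sends one quantum system, receives
one random classical question, and answers with one bit. The new payoffs can
be kept arbitrarily close to the range of the original ones.
(2) Three messages cannot be reduced to two: an explicit two-player game is
equivalent to no simultaneous game with unrestricted players.
(3) Classical games and quantum games with one, two and three messages per
player form a strictly increasing chain, and further messages add nothing.
\end{abstract}

\maketitle

\section{Introduction}

Classical game theory rests on the fact that the order of moves can be
eliminated. A player of a finite extensive game may submit a complete plan
in advance. If he has perfect recall, mixing such plans is as good as
randomizing move by move \cite{Kuhn}. The game is therefore equivalent to one
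in which everybody moves once, at the same time.

Quantum games have come in two forms from the start. The game of Meyer
\cite{Meyer} is sequential, and that of Eisert, Wilkens and Lewenstein
\cite{Eisert} is simultaneous. Following Lee and Johnson \cite{Lee},
Kobayashi \cite{Kobayashi} set up a framework for comparing classes of games.
His main result is that the two forms are equivalent in finite dimension. To
simulate $m$ moves on a $d$-level system, his referee uses postselected
teleportation and multiplies the payoffs by $d^{2m-2}$. The players must
apply operations of a prescribed product form and leave half of their
subsystems untouched. The quantum normal representation of extensive games
in Ref.~\cite{Frackiewicz} also prescribes sets of operations.

Such prescriptions are hard to justify, since a referee cannot see what a
player does in private \cite{Benjamin}. They also hide the question. We shall
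see in Lemma~\ref{easy} that classical dice simulate every finite quantum
game once strategy sets may be prescribed at will. The model without
prescriptions is that of Gutoski and Watrous \cite{GW}, whose strategies are
also known as quantum combs \cite{CDP}. For this model two questions arise.
(a) Is every sequential game equivalent to a simultaneous one?
(b) If not, how much interaction is needed?

The closest results concern interactive proofs. Kitaev and Watrous \cite{KW}
reduced quantum interactive proofs to three messages, and Marriott and Watrous
\cite{MW} made the middle message a single coin. Liu \cite{Liu} has recently
shown that two messages suffice. These reductions keep a gap between large and
small values of one number, the maximal acceptance probability. Equivalence of
games is a different and exact requirement. Each strategy of the new game,
however it deviates from the intended behavior, must yield the same payoffs as
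some strategy of the old game, for all players and against all opponents.

This paper answers (a) and (b). We prove the following.
(1) Every game with unrestricted players is equivalent to one with three
messages per player: a quantum system, a random classical question, and a
one-bit answer. The enlargement of the payoffs can be made arbitrarily small.
(2) Two messages are not enough, so the answer to (a) is no.
(3) The hierarchy given by the number of messages is strict up to three and
constant from there on.

Section~\ref{framework} recalls the framework of Ref.~\cite{Kobayashi}, and
Section~\ref{types} defines games with unrestricted players.
Section~\ref{equivalence} gives a sufficient and a necessary condition for
equivalence. Section~\ref{classes} collects the elementary relations between
the game classes. The three theorems are proved in Section~\ref{main} and
discussed in Section~\ref{discussion}.

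\section{\label{framework}Framework}

All Hilbert spaces are finite dimensional, and all POVMs have finitely many
outcomes. A \emph{channel} is a completely positive trace-preserving map. A
\emph{reflection} is a Hermitian unitary operator. Inner products are linear
in the second argument.

The following notions are from Ref.~\cite{Kobayashi}. A game has a normal
form $(N,\Omega,f)$. Here $N=\{1,\dots,n\}$ is the set of players,
$\Omega=\Omega_1\times\dots\times\Omega_n$ is the product of their strategy
sets, and $f:\Omega\to\mathbb{R}^n$ gives the expected payoffs. Two strategies
of a player are \emph{redundant} if exchanging them never changes $f$. Games
$G$ and $G'$ with the same players are \emph{equivalent}, written
$G\parallel G'$, if there are bijections between their redundancy classes,
one for each player, which preserve the expected payoffs.

For classes of games, $\cl{A}\trianglelefteq\cl{B}$ means that each game in
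$\cl{A}$ is equivalent to some game in $\cl{B}$. We write
$\cl{A}\bowtie\cl{B}$ if the converse holds as well, and
$\cl{A}\vartriangleleft\cl{B}$ if it fails.

We use four of Kobayashi's classes.
\begin{itemize}
\item $\cl{MEFSG}$ consists of the mixed extensions of finite strategic games.
\item In a game of $\cl{FQSim}$, the referee prepares an $n$-partite state.
Player $i$ applies to part $i$ a channel from a prescribed set, and a final
POVM determines the payoffs.
\item $\cl{FQSimAll}$ is the subclass of $\cl{FQSim}$ in which all channels
are allowed.
\item In a game of $\cl{FQSeq}$, the players take turns applying channels from
prescribed sets to a single system, which is then measured.
\end{itemize}
In this notation, Kobayashi's main result is $\cl{FQSim}\bowtie\cl{FQSeq}$.

\section{\label{types}Games with unrestricted players}

\subsection{Unrestricted games}

\begin{defn}
An \emph{unrestricted game} has a referee with a private register and a fixed
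finite list of turns. Each turn belongs to one player, and each player has at
least one turn.
\begin{itemize}
\item In the $j$-th turn of player $i$, the referee hands him a register
$Q_{ij}$ and receives a register $A_{ij}$.
\item The referee starts in a fixed state, applies fixed channels between the
turns, and ends with a POVM. Each outcome carries a payoff vector in
$\mathbb{R}^n$.
\item A strategy of player $i$ is any sequence of channels from
$Q_{ij}\otimes E_{j-1}$ to $A_{ij}\otimes E_j$. Here $E_0=\mathbb{C}$, and
the memories $E_1,E_2,\dots$ are spaces of his choice.
\end{itemize}
A player with $m$ turns exchanges $2m$ messages, or $2m-1$ if his first
register $Q_{i1}$ is one dimensional. The class of unrestricted games is
$\cl{UG}$. The subclass in which each player exchanges at most $k$ messages
is $\cl{UG}_k$.
\end{defn}

The simultaneous games form a subclass $\cl{USim}\subset\cl{UG}_2$. In them
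the referee prepares all the $Q_{i1}$ at the start, possibly entangled with
his own register, and does nothing more until all answers are in.

\subsection{Steering games}

\begin{defn}
A \emph{steering game} is a game in $\cl{UG}_3$ of the following form.
\begin{enumerate}
\item Each player $i$ sends a register $S_i$.
\item The referee sends each player an independent, uniformly random question
$b_i\in\{1,\dots,s_i\}$.
\item Each player answers $a_i=\pm1$.
\end{enumerate}
The referee measures each $S_i$ separately with a fixed POVM. The payoffs are
functions of the questions, answers and measurement outcomes. We denote this
class by $\cl{Steer}$.
\end{defn}

Consider one player and drop the index $i$. His strategy amounts to a state on
$S\otimes E$ and, for each $b$, a binary measurement on $E$, that is, a
Hermitian contraction $C_b$. We may purify the state. We may also replace
$C_b$ by the reflection
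$\bigl(\begin{smallmatrix}C_b&\sqrt{I-C_b^2}\\ \sqrt{I-C_b^2}&-C_b
\end{smallmatrix}\bigr)$ on $E\oplus E$, with the state in the first summand.
So, as far as the referee can tell, the strategies are exactly the pairs
$(\Psi,H)$, where $\Psi\in S\otimes E$ is a unit vector and
$H=(H_1,\dots,H_s)$ is a tuple of reflections on $E$.

A \emph{pencil} is a function of the form
\begin{equation}
(\Psi,H)\mapsto
\langle\Psi|\,B_0\otimes I+\sum_{b=1}^sB_b\otimes H_b\,|\Psi\rangle ,
\end{equation}
with fixed operators $B_0,\dots,B_s$ on $S$. Vector-valued pencils are defined
coordinatewise. Let the referee use a POVM $\{M_o\}$ which spans the operators
on $S$, and write $B_b=\sum_o\beta_b(o)M_o$. Then the pencil is the
expectation of
\begin{equation}
\beta_0(o)+s\,a\,\beta_b(o),
\end{equation}
where $b$, $a$ and $o$ are the question, the answer and the outcome. We call
this random variable an \emph{estimator} of the pencil. It can be taken real
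when the $B_b$ are Hermitian.

\subsection{Choi states}

Consider one player of an unrestricted game, with turns $j=1,\dots,m$. In
each turn, give him half of a maximally entangled state on $Q'_j\otimes Q_j$
and keep his answer. The resulting state $\tau(\omega)$ on
$\bigotimes_jQ'_j\otimes A_j$ is the \emph{Choi state} of his strategy
$\omega$. The set of all Choi states of player $i$ is denoted by $\cT_i$.

A \emph{unitary strategy} consists of a memory $E$, an initial unit vector in
$E$, and unitaries $U_j$ on $Q_j\otimes A_j\otimes E$. In turn $j$ the player
adjoins $A_j$ in a fixed pure state, applies $U_j$, and returns $A_j$.

The next lemma is standard \cite{GW,CDP}. We include a proof for completeness.

\begin{lemma}\label{choi}
In an unrestricted game the following hold.
\begin{enumerate}
\item There is a multilinear map $\bar f$ such that
$f(\omega_1,\dots,\omega_n)=\bar f(\tau_1(\omega_1),\dots,\tau_n(\omega_n))$.
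\item Each $\cT_i$ is convex.
\item For each player there are a space $E_*$ and a unit vector $e\in E_*$
such that every element of $\cT_i$ is the Choi state of a unitary strategy
with memory $E_*$ and initial vector $e$. In particular, $\cT_i$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Instead of handing over a register, the referee can project it, together with
$Q'_j$, onto the maximally entangled state. By the teleportation identity,
this only multiplies all probabilities by $(\dim Q_j)^{-2}$. Hence each
outcome probability is linear in $\tau_1\otimes\dots\otimes\tau_n$, which
gives the first claim. The second holds because a player can toss a coin and
remember the result.

For the third, Stinespring dilation turns any strategy into a unitary one with
the same Choi state. Let $F_0\subset E$ be the span of its initial vector. Let
$F_j$ be spanned by $F_{j-1}$ and its images under the matrix entries of
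$U_j$, regarded as operators on $E$. Before turn $j$, the memory is supported
in $F_{j-1}$. The restriction of $U_j$ to $Q_j\otimes A_j\otimes F_{j-1}$
extends to a unitary on $Q_j\otimes A_j\otimes F_m$. So the memory $F_m$
suffices, and its dimension is at most
$\prod_j[1+(\dim Q_j\dim A_j)^2]$. Embed it in a fixed space $E_*$ of this
dimension, sending the initial vector to $e$.
\end{proof}

\section{\label{equivalence}Equivalence of games}

We begin with a sufficient condition. It extends Lemma~2 of
Ref.~\cite{Kobayashi} from bijections to surjections.

\begin{lemma}\label{onto}
Let $G$ and $G'$ have normal forms $(N,\Omega,f)$ and $(N,\Omega',f')$.
Suppose that there are surjections $\psi_i:\Omega_i\to\Omega'_i$ with
$f(\omega_1,\dots,\omega_n)=f'(\psi_1(\omega_1),\dots,\psi_n(\omega_n))$.
Then $G\parallel G'$.
\end{lemma}

\begin{proof}
The maps $\psi_j$ with $j\ne i$ are onto. Hence two strategies of player $i$
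are redundant if and only if their images under $\psi_i$ are. Thus each
$\psi_i$ induces a bijection of redundancy classes, and these bijections
preserve the payoffs.
\end{proof}

We shall use it in the following form.

\begin{lemma}\label{probe}
Let the payoff function of $G$ be
$\bar f(\tau_1(\omega_1),\dots,\tau_n(\omega_n))$, where $\bar f$ is affine
in each argument and $\tau_i$ has range $\cT_i$. In a game $G'$, let the
referee interact with the players independently, compute a vector $x_i$ from
the interaction with player $i$, and pay $\bar f(x_1,\dots,x_n)$. Suppose that
the expectation $\mathbb{E}x_i$ ranges exactly over $\cT_i$ as the strategy of
player $i$ varies. Then $G\parallel G'$.
\end{lemma}

\begin{proof}
By independence, the expected payoff in $G'$ is
$\bar f(\mathbb{E}x_1,\dots,\mathbb{E}x_n)$. By Lemma~\ref{onto}, both games
are equivalent to the game with normal form $(N,\prod_i\cT_i,\bar f)$.
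\end{proof}

For a necessary condition we attach a set to each player.

\begin{defn}
The \emph{strategy body} $K_i(G)$ is the set of functions
$f(\omega_i,\cdot):\prod_{j\ne i}\Omega_j\to\mathbb{R}^n$ with
$\omega_i\in\Omega_i$.
\end{defn}

\begin{lemma}\label{body}
If $G\parallel G'$, then $K_i(G)$ and $K_i(G')$ are linearly isomorphic. If
$G\in\cl{UG}$, then $K_i(G)$ is a linear image of $\cT_i$.
\end{lemma}

\begin{proof}
Each element of $K_i(G)$ is a function of the redundancy classes of the other
players. Composition with the bijections of these classes is a linear
isomorphism of function spaces, and it carries $K_i(G')$ onto $K_i(G)$. The
second claim follows from Lemma~\ref{choi}.
\end{proof}

\section{\label{classes}Game classes}

The relations in this section are elementary. The last one recovers the
simulation of $\cl{FQSeq}$ by $\cl{FQSim}$ with no quantum resource at all.

\begin{lemma}\label{easy}
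The following hold.
\begin{enumerate}
\item $\cl{UG}_2\bowtie\cl{USim}$.
\item $\cl{MEFSG}\trianglelefteq\cl{UG}_1\trianglelefteq\cl{FQSimAll}
\trianglelefteq\cl{USim}$.
\item Every game in $\cl{UG}$ or $\cl{FQSeq}$ is equivalent to a game in
$\cl{FQSim}$ whose allowed operations only prepare states that are diagonal
in a fixed basis.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a game in $\cl{UG}_2$, let a new referee send each player half of a
maximally entangled state. He measures $Q'_{i1}\otimes A_{i1}$ with an
informationally complete POVM and lets $x_i$ be an unbiased estimate of the
Choi state. Lemma~\ref{probe} gives the first claim.

A mixed extension is simulated by letting each player send a register which is
measured in a basis labeled by his pure strategies. In a game of $\cl{UG}_1$,
the actions of the referee compose to a single POVM on
$\bigotimes_iA_{i1}$. Sending an arbitrary state has the same effect as
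applying an arbitrary channel to one part of a product state. Finally, a game
in $\cl{FQSimAll}$ is a game in $\cl{USim}$ with $A_{i1}=Q_{i1}$ and no
private register. Together with Lemma~\ref{onto}, this gives the second claim.

For the third, note that both kinds of games have the form required in
Lemma~\ref{probe}, with bounded finite-dimensional sets $\cT_i$. For
$\cl{FQSeq}$, take as $\tau_i$ the tensor product of the Choi matrices of the
channels chosen by player $i$. Enclose $\cT_i$ in a simplex, and give the
player a register with one basis vector for each vertex. Allow him to prepare
exactly those diagonal states whose barycenter lies in $\cT_i$. Let $x_i$ be
the vertex found by measuring the register, and apply Lemma~\ref{probe}.
\end{proof}

\section{\label{main}Main theorems}

\subsection{Three messages suffice}

\begin{thm}\label{three}
Let $G\in\cl{UG}$ and $\eta>0$. There is a steering game $G'$ with
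$G\parallel G'$ which has the following further properties.
\begin{enumerate}
\item Every payoff vector that the referee of $G'$ can pay lies within
distance $\eta$ of an expected payoff vector of $G$.
\item Every strategy in $G'$ is redundant with a strategy that uses one qubit
of memory.
\end{enumerate}
\end{thm}

The proof has two ingredients. Lemma~\ref{linear} lets the referee evaluate
polynomials in the player's reflections, with an error bounded by a quantity
$D$ which he can also evaluate. Lemma~\ref{pulse} lets us write all
strategies near a given one as polynomials with small nonconstant
coefficients. The error is then so small that it can be absorbed by moving the
result toward the center of $\cT_i$, by an amount proportional to $D$.

The first lemma draws on three known ideas. Intermediate vectors of a
computation are stored in superposition, as in history states \cite{KSV}. The
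degree of a polynomial is lowered by using matrix coefficients, as in the
linearization trick \cite{Pisier}. The first-order effect of a violated
constraint is subtracted, as in Fletcher's exact penalty function
\cite{Fletcher}. What we need in addition is a single pencil for each
monomial, valid for all polynomials at once, and an exact control of the norm.

For a word $g=b_1\cdots b_k$, put $H_g=H_{b_1}\cdots H_{b_k}$, and let $\bar g$
be the reversed word. Thus $H_g^\dagger=H_{\bar g}$. The empty word is
$\emptyset$, and $H_\emptyset=I$.

\begin{lemma}\label{linear}
Let $W$ be the set of words of length at most $\ell$ over a finite alphabet.
Take $S=\mathbb{C}^W$, one reflection $H_b$ for each letter $b$, and one more
reflection $R_u$ for each $u\in W$. There are a real pencil $D$ and complex
pencils $\mu_g$, $g\in W$, with the following properties.
\begin{enumerate}
\item For every strategy $(\Psi,H,R)$ we have $D\ge0$, and there is a unit
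vector $\chi\in E$ such that
\begin{equation}\label{sound}
\bigl|\mu_g-\langle\chi|H_g|\chi\rangle\bigr|\le(\ell+2)D
\qquad\text{for all }g\in W .
\end{equation}
\item Let $E=\mathbb{C}^2$, let the $H_b$ be real reflections, and let $\chi$
be a real unit vector. Then there are $\Psi$ and $R$ for which $D=0$ and
$\mu_g=\langle\chi|H_g|\chi\rangle$ for all $g\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Psi=|W|^{-1/2}\sum_u|u\rangle\otimes v_u$, so that
$|W|^{-1}\sum_u\|v_u\|^2=1$. Define
\begin{equation}
\phi=\frac1{|W|}\sum_{u\in W}R_uv_u,\qquad
\delta_\emptyset=\phi-v_\emptyset,\qquad
\delta_{bu}=H_bv_u-v_{bu}\quad(bu\in W).
\end{equation}
By convexity of the squared norm, $\|\phi\|\le1$. Put
\begin{align}
D&=\sum_{bu\in W}\|H_bv_u-v_{bu}\|^2
 +\frac1{|W|}\sum_{u\in W}\|R_uv_u-v_\emptyset\|^2,\label{defD}\\
\mu_g&=\langle\phi|v_g\rangle+\sum_{g=uu'}\langle v_{\bar u}|\delta_{u'}\rangle .
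\label{defmu}
\end{align}
The last sum runs over all ways of cutting $g$ into a prefix $u$ and a suffix
$u'$, either of which may be empty.

These functions are pencils. Indeed, for a reflection $T$ we have
$\|Tv-v'\|^2=\|v\|^2+\|v'\|^2-2\re\langle v'|Tv\rangle$. So
\eqref{defD} and \eqref{defmu} are linear combinations of terms
$\langle v_u|Tv_{u'}\rangle$, where $T$ is $I$ or a single one of the
reflections. Such a term equals
$|W|\,\langle\Psi|\bigl(|u\rangle\langle u'|\otimes T\bigr)|\Psi\rangle$.

We now prove \eqref{sound}. The second part of \eqref{defD} is
\begin{equation}
1-2\re\langle v_\emptyset|\phi\rangle+\|v_\emptyset\|^2
=1-\|\phi\|^2+\|\delta_\emptyset\|^2 .
\end{equation}
Therefore
\begin{equation}\label{Dsplit}
D=\sum_{u\in W}\|\delta_u\|^2+\bigl(1-\|\phi\|^2\bigr),
\end{equation}
and both parts are nonnegative. Since
$H_{bg}\phi-v_{bg}=H_b(H_g\phi-v_g)+\delta_{bg}$, induction on the length of
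$g$ gives
\begin{equation}\label{telescope}
H_g\phi-v_g=\sum_{g=uu'}H_u\delta_{u'} .
\end{equation}
A word in $W$ has at most $\ell+1$ suffixes, and they are distinct. By
\eqref{Dsplit} and the Cauchy--Schwarz inequality,
\begin{equation}\label{firstorder}
\|H_g\phi-v_g\|\le\sum_{g=uu'}\|\delta_{u'}\|\le\sqrt{(\ell+1)D}
\qquad(g\in W).
\end{equation}
Take the inner product of \eqref{telescope} with $\phi$, and compare with
\eqref{defmu}. This gives
\begin{equation}
\mu_g-\langle\phi|H_g|\phi\rangle
=\sum_{g=uu'}\langle v_{\bar u}-H_{\bar u}\phi\,|\,\delta_{u'}\rangle .
\end{equation}
By \eqref{firstorder}, applied to $\bar u$ and to $g$, the right-hand side has
modulus at most $(\ell+1)D$. Choose a unit vector $\chi$ with
$\phi=\|\phi\|\chi$. Replacing $\phi$ by $\chi$ changes
$\langle\phi|H_g|\phi\rangle$ by at most $1-\|\phi\|^2\le D$. This proves
\eqref{sound}.

For the second property, take $v_u=H_u\chi$. These are real unit vectors, so
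there are real reflections $R_u$ with $R_uv_u=\chi$. Then $\phi=\chi$ and
all the $\delta_u$ vanish. Hence $D=0$ and
$\mu_g=\langle\chi|H_g|\chi\rangle$.
\end{proof}

The next lemma is a three-pulse identity of the kind used for composite
quantum gates \cite{Low}. The Pauli matrices are denoted by $X$ and $Z$.

\begin{lemma}\label{pulse}
Let $0<\varepsilon\le\pi/8$ and $|\theta|\le4\varepsilon$. There are real
reflections $H,H'$ on $\mathbb{C}^2$ such that, for every reflection $\sigma$,
\begin{equation}\label{threepulse}
e^{i\varepsilon\sigma\otimes H}\,e^{2i\varepsilon\sigma\otimes H'}\,
e^{i\varepsilon\sigma\otimes H}=e^{i\theta\sigma\otimes Z}.
\end{equation}
\end{lemma}

\begin{proof}
First let $\sigma=1$. For $H=Z$ and $H'=Z\cos\alpha+X\sin\alpha$, the
left-hand side is
\begin{equation}
(\cos^22\varepsilon-\sin^22\varepsilon\cos\alpha)\,I
+i\sin2\varepsilon\,\bigl[(1+\cos\alpha)\cos2\varepsilon\;Z+\sin\alpha\;X\bigr].
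\end{equation}
As $\alpha$ goes from $0$ to $\pi$, the coefficient of $I$ goes from
$\cos4\varepsilon$ to $1$. Choose $\alpha$ so that it equals $\cos\theta$. By
unitarity, the rest is $i$ times a real combination of $Z$ and $X$ of norm
$|\sin\theta|$. Conjugating $H$ and $H'$ by a real rotation turns this
combination into $Z\sin\theta$. This proves \eqref{threepulse} for $\sigma=1$.
Complex conjugation gives the case $\sigma=-1$ with the same $H$ and $H'$. The
general case follows by diagonalizing $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Fix a player, write $\cT=\cT_i$, and let $\eta'>0$. We shall construct a
vector-valued pencil $\Pi$ with three properties.
\begin{itemize}
\item[(P1)] $\Pi$ takes values in $\cT$ for every strategy.
\item[(P2)] Every point of $\cT$ is attained with $E=\mathbb{C}^2$.
\item[(P3)] $\Pi$ has an estimator whose values lie within $\eta'$ of $\cT$.
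\end{itemize}
We may assume that $\cT$ has more than one point. Identify its affine hull
isometrically with $\mathbb{R}^d$, with the origin in the interior of $\cT$.
Choose $\rho_-,\rho_+>0$ such that
\begin{equation}
\{x:|x|\le\rho_-\}\subset\cT\subset\{x:|x|\le\rho_+\}.
\end{equation}
Take $E_*$ and $e$ from Lemma~\ref{choi}. The tuples $U=(U_1,\dots,U_m)$ of
unitaries on the spaces $Q_j\otimes A_j\otimes E_*$ form a compact group
$\mathcal{U}$. Let $p(U)\in\mathbb{R}^d$ be the Choi state of $U$, so that
$\cT=p(\mathcal{U})$.

\emph{Step 1: a polynomial family of strategies.}
The reflections on a Hilbert space span its Hermitian operators. So we can
choose a list $\sigma_1,\dots,\sigma_t$ of reflections, divided into blocks
$I_1,\dots,I_m$, such that the block $I_j$ is a real basis of the Hermitian
operators on $Q_j\otimes A_j\otimes E_*$.

Fix $U^0\in\mathcal{U}$ and $0<\varepsilon\le\pi/8$. For reflections
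$H_1,\dots,H_{2t}$ on any space $E$, put
\begin{equation}\label{family}
U_j(H)=(U^0_j\otimes I)\prod_{\nu\in I_j}
e^{i\varepsilon\sigma_\nu\otimes H_{2\nu-1}}\,
e^{2i\varepsilon\sigma_\nu\otimes H_{2\nu}}\,
e^{i\varepsilon\sigma_\nu\otimes H_{2\nu-1}},
\end{equation}
with the factors in increasing order of $\nu$. For any unit vector
$\chi\in E$, this is a unitary strategy with memory $E_*\otimes E$ and initial
vector $e\otimes\chi$. Hence its Choi state $p(H,\chi)$ lies in $\cT$.

Each exponential in \eqref{family} is affine in one reflection, because
$e^{i\alpha\sigma\otimes H}=\cos\alpha+i\sin\alpha\;\sigma\otimes H$. The final
state vector contains $3t$ such factors. Each coordinate of $p(H,\chi)$ is the
expectation, in this vector, of a fixed Hermitian operator on
$\bigotimes_jQ'_j\otimes A_j$. Let $W$ be the set of words of length at most
$\ell=6t$ over $\{1,\dots,2t\}$. Expanding the products, without cancelling
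repeated letters, we obtain
\begin{equation}\label{poly}
p(H,\chi)=c_\emptyset
+\re\sum_{g\in W\setminus\{\emptyset\}}c_g\,\langle\chi|H_g|\chi\rangle .
\end{equation}
The coefficients $c_g\in\mathbb{C}^d$ depend only on $U^0$ and $\varepsilon$.
The constant term is
$c_\emptyset=(\cos^2\varepsilon\cos2\varepsilon)^{2t}\,p(U^0)$, which lies in
$\cT$ because $0\in\cT$. Every other term contains a sine, so
\begin{equation}
\gamma:=\sum_{g\ne\emptyset}|c_g|\longrightarrow0
\qquad(\varepsilon\to0).
\end{equation}

\emph{Step 2: a pencil for each $U^0$.}
Apply Lemma~\ref{linear} to $W$. Fix a POVM which spans the operators on
$\mathbb{C}^W$, and fix estimators of $D$ and of the $\mu_g$. Let $\Gamma$
bound the moduli of all these estimators. Then $0\le D\le\Gamma$. Note that
$W$, $D$, $\mu_g$ and $\Gamma$ do not depend on $U^0$ or $\varepsilon$.

Choose first $\kappa>0$, and then $\varepsilon$, so small that
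\begin{equation}\label{choice}
\kappa\Gamma\le1,\qquad
\kappa\Gamma\rho_+\le\frac{\eta'}2,\qquad
\Gamma\gamma\le\frac{\eta'}2,\qquad
\Bigl(1+\frac{\ell+2}{\kappa}\Bigr)\gamma\le\rho_- .
\end{equation}
Define the pencil
\begin{equation}\label{local}
\Pi_{U^0}=(1-\kappa D)\,c_\emptyset+\re\sum_{g\ne\emptyset}c_g\,\mu_g .
\end{equation}
Substituting the estimators of $D$ and $\mu_g$ gives an estimator of
$\Pi_{U^0}$. It differs from $c_\emptyset\in\cT$ by at most
$\kappa\Gamma\rho_++\Gamma\gamma\le\eta'$.

\emph{Step 3: $\Pi_{U^0}$ takes values in $\cT$.}
Take any strategy $(\Psi,H,R)$. Let $\chi$ be the vector given by
Lemma~\ref{linear}, and put $p=p(H,\chi)\in\cT$. By \eqref{poly} and
\eqref{local},
\begin{equation}
\Pi_{U^0}-(1-\kappa D)\,p
=\kappa D\,(p-c_\emptyset)
+\re\sum_{g\ne\emptyset}c_g\bigl(\mu_g-\langle\chi|H_g|\chi\rangle\bigr).
\end{equation}
We have $|p-c_\emptyset|\le\gamma$. By \eqref{sound} and \eqref{choice}, the
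right-hand side has norm at most
\begin{equation}
\kappa D\gamma+(\ell+2)D\gamma\le\kappa D\rho_- .
\end{equation}
Hence $\Pi_{U^0}=(1-\kappa D)\,p+\kappa D\,q$ for some $q$ with
$|q|\le\rho_-$. Since $0\le\kappa D\le1$, this is a convex combination of two
points of $\cT$.

\emph{Step 4: $\Pi_{U^0}$ attains $p(U)$ for all $U$ near $U^0$.}
Let $\theta\in[-4\varepsilon,4\varepsilon]^t$. Take $E=\mathbb{C}^2$, and let
$\chi=|0\rangle$, so that $Z\chi=\chi$. For each $\nu$, choose $H_{2\nu-1}$
and $H_{2\nu}$ by Lemma~\ref{pulse} with the angle $\theta_\nu$. Then the
strategy \eqref{family} leaves the qubit in the state $\chi$, and it acts on
the other registers as
\begin{equation}
U_j(\theta)=U^0_j\prod_{\nu\in I_j}e^{i\theta_\nu\sigma_\nu}.
\end{equation}
Thus $p(H,\chi)=p(U(\theta))$. By the second part of Lemma~\ref{linear}, there
are $\Psi$ and $R$ with $\Pi_{U^0}=p(U(\theta))$. Each block $I_j$ is a basis,
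so the map $\theta\mapsto U(\theta)\in\mathcal{U}$ has an invertible
derivative at $0$. By the inverse function theorem, its image contains an open
neighborhood of $U^0$.

\emph{Step 5: combining finitely many pencils.}
By compactness, finitely many of these neighborhoods cover $\mathcal{U}$. Let
their centers be $U^\lambda$, $\lambda\in\Lambda$. The pencils
$\Pi_{U^\lambda}$ all use the same register $\mathbb{C}^W$ and the same
questions. Take $S=\mathbb{C}^\Lambda\otimes\mathbb{C}^W$, and let $\Pi$ be
their direct sum. That is, for
$\Psi=\sum_\lambda\sqrt{w_\lambda}\,|\lambda\rangle\otimes\Psi_\lambda$ with
unit vectors $\Psi_\lambda$,
\begin{equation}
\Pi(\Psi,H,R)=\sum_{\lambda\in\Lambda}w_\lambda\,
\Pi_{U^\lambda}(\Psi_\lambda,H,R).
\end{equation}
Step 3 and the convexity of $\cT$ give (P1). Step 4 gives (P2), since the
player may use a single label $\lambda$. For (P3), the referee measures
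$\lambda$ and then uses the estimator of Step 2.

\emph{Step 6: the game $G'$.}
Carry out this construction for every player. Let $x_i$ be the estimator of
the pencil of player $i$, and let the referee pay $\bar f(x_1,\dots,x_n)$.
This is a steering game $G'$. By (P1), (P2) and Lemma~\ref{probe},
$G\parallel G'$. The map $\bar f$ is uniformly continuous on bounded sets, so
(P3) gives the first additional property when $\eta'$ is small enough.
Strategies with the same value of $\Pi$ are redundant, so (P2) gives the
second.
\end{proof}

\subsection{Two messages do not suffice}

\begin{thm}\label{two}
There is a two-player zero-sum game $G_3\in\cl{UG}_3$ which is equivalent to
no game in $\cl{UG}_2$, and hence to none in $\cl{USim}$ or $\cl{FQSimAll}$.
Likewise, there is a game $G_2\in\cl{UG}_2$ which is equivalent to no game in
$\cl{UG}_1$.
\end{thm}

The game $G_3$ will be $G_2$ with an outside option, which one player may take
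before seeing her question. We first describe what such an option does to a
strategy body.

For a nonempty compact convex set $K\subset\mathbb{R}^d$, let $\cP(K)$ be the
cone of affine functions that are nonnegative on $K$. Let
\begin{equation}
K^+=\{(w,wx):0\le w\le1,\ x\in K\}
\end{equation}
be the pyramid over $K$. The cone $\cP(K)$ is \emph{spectrahedral} if it
equals $\{q:M(q)\ge0\}$ for some linear map $M$ from affine functions to
Hermitian matrices.

We use the optimality condition for linear problems over channels. It goes
back to Holevo and to Yuen, Kennedy and Lax, and is proved in the following
form in Ref.~\cite{CGW}. The Choi matrices of the channels from $Q$ to $A$ are
the operators $J\ge0$ on $Q'\otimes A$ with $\Tr_AJ=I$. Let $C$ be Hermitian.
A Choi matrix $J_0$ minimizes $\Tr(CJ)$ over this set if and only if
\begin{equation}\label{optimal}
\Tr_A(CJ_0)\text{ is Hermitian}\quad\text{and}\quad
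C\ge\Tr_A(CJ_0)\otimes I_A .
\end{equation}

\begin{lemma}\label{pyramid}
The cone $\cP(K)$ is spectrahedral in each of the following cases.
\begin{enumerate}
\item $K$ is an affine image of the set of all states of a register.
\item $K^+$ is an affine image of the set of all channels between two
registers.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, an affine function $q$ pulls back to
$\rho\mapsto\Tr(M(q)\rho)$ with $M$ linear. It is nonnegative on all states
exactly when $M(q)\ge0$.

In the second case, extend $q$ to the linear functional $q^+$ on
$\mathbb{R}^{1+d}$ with $q^+(1,x)=q(x)$. Then $q\in\cP(K)$ if and only if
$q^+\ge0$ on $K^+$. Since $\Tr J$ is constant, $q^+$ pulls back to
$J\mapsto\Tr(C_qJ)$, where $C_q$ is Hermitian and linear in $q$. Fix a Choi
matrix $J_0$ which is mapped to the apex $0\in K^+$. Then $\Tr(C_qJ_0)=0$ for
every $q$. Let $Y_q$ be the Hermitian part of $\Tr_A(C_qJ_0)$, and put
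\begin{equation}
M(q)=C_q-Y_q\otimes I_A .
\end{equation}
The map $M$ is linear, because $J_0$ does not depend on $q$.

If $q\in\cP(K)$, then $J_0$ is a minimizer of $\Tr(C_qJ)$, and
\eqref{optimal} gives $M(q)\ge0$. Conversely, suppose that $M(q)\ge0$. Then
every Choi matrix satisfies
$\Tr(C_qJ)\ge\Tr Y_q=\Tr(C_qJ_0)=0$, so $q\in\cP(K)$.
\end{proof}

The next lemma is an instance of the fact that all faces of a spectrahedron
are exposed \cite{Ramana}. We give a direct proof.

\begin{lemma}\label{parabola}
For $L=\{(x,y):x^2\le y\le1\}$, the cone $\cP(L)$ is not spectrahedral.
\end{lemma}

\begin{proof}
The set $L$ is the convex hull of the arc $\{(x,x^2):|x|\le1\}$. Putting
$z=1-x$, we identify $\cP(L)$ with the cone of polynomials in $z$ of degree at
most two that are nonnegative on $[0,2]$. Suppose that this cone is
$\{q:M(q)\ge0\}$. Then $M(z)\ge0$ and $M(z^2)\ge0$.

If $\ker M(z^2)\subset\ker M(z)$, then $M(z^2-\epsilon z)\ge0$ for small
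$\epsilon>0$. This is impossible, because $z^2-\epsilon z$ is negative on
$(0,\epsilon)$. Hence some $\xi\in\ker M(z^2)$ has
$\langle\xi|M(z)|\xi\rangle>0$. But then
\begin{equation}
\langle\xi|M\bigl((z-\epsilon)^2\bigr)|\xi\rangle
=-2\epsilon\,\langle\xi|M(z)|\xi\rangle
+\epsilon^2\langle\xi|M(1)|\xi\rangle<0
\end{equation}
for small $\epsilon>0$, although $(z-\epsilon)^2$ belongs to the cone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
We construct the two games first, and then compute their strategy bodies. The
game $G_2$ is played as follows.
\begin{itemize}
\item The referee prepares $(|00\rangle+|11\rangle)/\sqrt2$ on $Q'\otimes Q$
and hands $Q$ to player 1, who returns a qubit $A$.
\item Player 2 sends a three-level system, which the referee measures to
obtain $k\in\{1,2,3\}$.
\item The referee measures $O_k$ on $Q'\otimes A$, where
\begin{equation}
O_1=I,\qquad O_2=|00\rangle\langle11|+|11\rangle\langle00|,\qquad
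O_3=2\,|11\rangle\langle11| .
\end{equation}
Player 1 receives the result, and player 2 its negative.
\end{itemize}
In $G_3$, player 1 has an additional first turn. She sends a qubit, which the
referee measures in the standard basis. If the outcome is $0$, both payoffs
are zero. Otherwise they are those of $G_2$.

Let $\tau$ be the Choi state of a channel used by player 1 in $G_2$. The
expectations of $O_1,O_2,O_3$ are $(1,x,y)$, with
$x=2\re\langle00|\tau|11\rangle$ and $y=2\langle11|\tau|11\rangle$. The
marginal of $\tau$ on $Q'$ is $I/2$, so the diagonal entries of $\tau$ are at
most $1/2$. Positivity of $\tau$ then gives
\begin{equation}
x^2\le4\,\langle00|\tau|00\rangle\langle11|\tau|11\rangle\le y\le1 .
\end{equation}
For $|x|\le1$, the channel with Kraus operators
$|0\rangle\langle0|+x|1\rangle\langle1|$ and $\sqrt{1-x^2}\,|0\rangle\langle1|$
attains $(x,x^2)$. By convexity, the attainable pairs form exactly the set $L$.
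The function $f(\omega_1,\cdot)$ is an injective linear function of the three
expectations. Therefore $K_1(G_2)$ is affinely isomorphic to $L$.

In $G_3$, let $w$ be the probability of the outcome $1$ in the first turn.
Given this outcome, the memory of player 1 is in some state which is
independent of $Q'\otimes Q$. Her second move therefore acts as a channel from
$Q$ to $A$. Every $w\in[0,1]$ and every channel can occur. So the three
expected payoffs are $w(1,x,y)$ with $(x,y)\in L$, and $K_1(G_3)$ is affinely
isomorphic to $L^+$.

In a game of $\cl{UG}_2$, the set $\cT_1$ consists of the normalized Choi
matrices of all channels between two registers. If $G_3$ were equivalent to
such a game, then $L^+$ would be an affine image of this set, by
Lemma~\ref{body}. In a game of $\cl{UG}_1$, the set $\cT_1$ consists of all
states of a register. If $G_2$ were equivalent to such a game, then $L$ would
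be an affine image of this set. In either case Lemma~\ref{pyramid} makes
$\cP(L)$ spectrahedral, contrary to Lemma~\ref{parabola}.
\end{proof}

\subsection{The hierarchy}

\begin{thm}\label{chain}
For every $k\ge3$,
\begin{equation}
\cl{MEFSG}\vartriangleleft\cl{UG}_1\vartriangleleft\cl{USim}\bowtie\cl{UG}_2
\vartriangleleft\cl{Steer}\bowtie\cl{UG}_k\bowtie\cl{UG}
\vartriangleleft\cl{FQSim}\bowtie\cl{FQSeq}.
\end{equation}
\end{thm}

\begin{proof}
Since $\cl{Steer}\subset\cl{UG}_k\subset\cl{UG}$, Theorem~\ref{three} shows
that these three classes are equivalent. The other relations
$\trianglelefteq$ are trivial or follow from Lemma~\ref{easy}, except for
$\cl{FQSim}\trianglelefteq\cl{FQSeq}$, which is Theorem~2 of
Ref.~\cite{Kobayashi}. The two strict relations in the middle are
Theorem~\ref{two}.

For the first strict relation, note that the strategy bodies of a mixed
extension are polytopes. Consider the game in $\cl{UG}_1$ in which player 1
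sends a qubit, player 2 chooses one of the three Pauli observables, and its
measured value is the payoff of player 1 (and minus that of player 2). Here
$K_1$ is a ball, so Lemma~\ref{body} applies.

For the last strict relation, the strategy bodies of games in $\cl{UG}$ are
convex, by Lemmas~\ref{choi} and~\ref{body}. A game in $\cl{FQSim}$ may allow
a player only two operations, with different payoffs. His strategy body then
consists of two points.
\end{proof}

Since $\cl{UG}_1\trianglelefteq\cl{FQSimAll}$, we also obtain
$\cl{MEFSG}\vartriangleleft\cl{FQSimAll}$. Kobayashi stated this without
proof, as his reading of a claim of Lee and Johnson \cite{Lee}.

\section{\label{discussion}Discussion}

Equivalence preserves best responses, dominance, Nash equilibria and their
payoffs, and the value of a zero-sum game. By Theorem~\ref{three}, a statement
about such notions holds for all finite quantum games with unrestricted
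players as soon as it holds for steering games. Steering games thus play the
role that strategic games play in the classical theory. By Theorem~\ref{two},
simultaneous quantum games cannot play it. A plan can be submitted in advance
in the classical theory, but not even the choice of an outside option can
always be merged with a later quantum move.

The steering form cannot be simplified by dropping one of its features.
Without the question it gives only $\cl{UG}_1$. With a classical first message
all strategy bodies are polytopes. The answer is already a single bit.

The theorems also have a geometric reading. Every set of quantum combs is an
affine image of a set of the form
\begin{equation}
\{(\rho,\rho_1,\dots,\rho_s):\Tr\rho=1,\ -\rho\le\rho_b\le\rho\},
\end{equation}
which is the set of steering assemblages with binary outcomes. The
three-dimensional pyramid $L^+$ is such an image, but it is not an affine image
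of any set of all channels between two finite-dimensional registers.

Our construction is not efficient. The register $S$ is very large, and its set
of labels comes from a compactness argument. We therefore claim nothing about
computational complexity. Nor does Theorem~\ref{two} conflict with the
two-message proof systems of Ref.~\cite{Liu}. It concerns exact equivalence,
whereas any strategy body can be approximated by polytopes. The classes of
infinite-dimensional games in Ref.~\cite{Kobayashi} are not treated here.

Three problems remain. The first is to find how small $S$ can be. The second
is whether the question can be a single coin, as in Ref.~\cite{MW}, if longer
answers are allowed. The third is to describe the strategy bodies
intrinsically. Each of them is a compact affine image of a spectrahedron, and
we do not know whether every such set occurs.

\end{document}
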